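\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\DN}{\mathrm{DN}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\dd}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Gluing heat kernels along an arbitrary hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an absolutely convergent gluing formula for the heat kernel of any Riemannian manifold $M_1\cup_\gamma M_2$, with no compactness, completeness or curvature hypothesis. For compact $\gamma$ we remove the assumption in the theorem of Mnev and Wernli and obtain factorial convergence. Their conjecture on the Dirichlet-to-Neumann operator holds for compact boundaries and fails in general.
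\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a hypersurface $\gamma$ cut a Riemannian manifold $M$ into two pieces $M_1$ and $M_2$. This paper is about recovering the heat kernel of $M$ from the Dirichlet heat kernels of the pieces and a heat kernel on $\gamma$. Mnev and Wernli \cite[Theorem 1.1]{MW}, motivated by renormalization in quantum field theory, found a series that does this under two hypotheses. The interface must be compact, and the Dirichlet-to-Neumann operators of the pieces must satisfy a norm estimate \cite[Assumption 1]{MW}. They proved the estimate for metrics that are a product near $\gamma$ and conjectured that it always holds \cite[Conjecture 3.5]{MW}.

We remove both hypotheses. For compact $\gamma$ the series always converges, as fast as an exponential series. For non-compact $\gamma$ it can diverge, even in Euclidean space. However, one change makes it converge on every manifold: the Laplacian of $\gamma$ has to be given a sufficiently large position-dependent mass.

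\subsection{Main result}

Let $K$ and $K^{(a)}$, $a=1,2$, be the Dirichlet heat kernels of $M$ and $M_a$. For a smooth function $V\ge0$ on $\gamma$, let $K^\gamma_V$ be the heat kernel of $\Delta^\gamma+V$. For $x\in M_a$ and $u,v\in\gamma$ put
\begin{align*}
P(x,u|t)&=P(u,x|t)=-\dd^n_uK^{(a)}(x,u|t), &
Q_V&=\frac{1}{\sqrt{4\pi t}}\,K^\gamma_V,\\
J(u,v|t)&=\dd^n_u\dd^n_v\big(K^{(1)}+K^{(2)}\big)(u,v|t), &
K'_V&=J-\frac{1}{\sqrt\pi\,t^{3/2}}\,K^\gamma_V,
\end{align*}
where $\dd^n$ is the outward normal derivative. We compose kernels by the rule
\[
(F*G)(x,y|t)=\int_0^t ds\int_\gamma du\,F(x,u|s)\,G(u,y|t-s).
\]

\begin{thm}\label{thm:main}
Let $M=M_1\cup_\gamma M_2$ be any Riemannian manifold, cut along a smooth hypersurface $\gamma$ that is a closed subset of $M$. For $x\in M_a\setminus\gamma$, $y\in M_b\setminus\gamma$ and $t>0$, consider the formula
\begin{equation}\label{eq:main}
\begin{gathered}
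K(x,y|t)=\delta_{ab}K^{(a)}(x,y|t)+\sum_{k\ge0}T_k(x,y|t),\\
T_k=P*Q_V*(K'_V*Q_V)^{*k}*P.
\end{gathered}
\end{equation}
\begin{enumerate}[(i)]
\item There is a continuous function $V_0\ge 0$ on $\gamma$ such that \eqref{eq:main} holds for every smooth $V\ge V_0$. The sum and the integrals converge absolutely: with $|K'_V|$ in place of $K'_V$, the series still converges locally uniformly in $(x,y,t)$. The choice of $V_0$ depends only on the metric in an arbitrarily small neighborhood of $\gamma$.
\item If $\gamma$ is compact, then \eqref{eq:main} holds with $V=0$, converges absolutely in the same sense, and
\begin{equation}\label{eq:rate}
|T_k(x,y|t)|\le C_xC_y\,e^{2t}\,t^{3/2}\,\frac{(Ct)^k}{k!},
\end{equation}
with $C_x$ locally bounded on $M\setminus\gamma$. Both \eqref{eq:main} with $V=0$ and \eqref{eq:rate} also hold for non-compact $\gamma$ with a uniform collar (Definition \ref{def:collar}), the integrals over $\gamma$ being taken before those over time.
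\item In general one cannot take $V=0$. In every dimension, Euclidean space can be cut along a locally finite family of parallel hyperplanes so that the series with $V=0$ diverges for all $t>0$ and all $x,y$ in a half-space.
\end{enumerate}
\end{thm}

For $V=0$, \eqref{eq:main} is the series of \cite[Theorem 1.1(ii)]{MW} without the factor $(-1)^k$ printed there. That factor has to be dropped, see Example \ref{ex:sign}. The other gluing formula of \cite{MW} also extends to arbitrary $\gamma$ (Corollary \ref{cor:first}). The conjecture of \cite{MW} is true for compact boundaries and, more generally, for uniform collars (Theorem \ref{thm:DN}). It is false for a smooth planar domain (Example \ref{ex:cusp}).

\subsection{Plan of the paper}

Section \ref{sec:prelim} sets up the Dirichlet-to-Neumann operator for a non-compact interface. Section \ref{sec:DN} compares it with the operator of a cylinder. In Section \ref{sec:gluing} we prove parts (i) and (ii) of Theorem \ref{thm:main}. Part (ii) holds because $K'_0$ is small. Part (i) holds for a different reason: when $V$ is large, $K'_V$ is almost non-negative. Section \ref{sec:examples} gives examples, the last of which proves part (iii). Two technical proofs are deferred to Appendices \ref{app:DN} and \ref{app:local}.

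\subsection{Conventions}

Manifolds and metrics are smooth. They need not be connected or complete, and $d=\dim\gamma$. Laplacians are non-negative and are taken with their Friedrichs extensions. If $M$ has a boundary, with Dirichlet condition, we replace $M$ by its interior. In particular, the cut is allowed to reach $\dd M$.

We write $z=m^2$ and $\LL[f](z)=\int_0^\infty e^{-zt}f(t)\,dt$. Kernels are extended by zero to $t\le0$. The pairing $\la f,g\ra=\int_\gamma fg$ and its extensions to dual spaces are bilinear, and $\|\cdot\|$ is the $L^2$ norm or the $L^2$ operator norm. Functions are real unless $z$ is complex. Constants $C$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local properties of heat kernels}

We use two standard consequences of parabolic regularity on a manifold $X$ with possibly empty boundary (see \cite[Chapters III--IV]{LSU} and \cite{Gr}). Open sets are allowed to meet $\dd X$.
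\begin{enumerate}
\item[(H1)] Let $O'\Subset O\subset X$ be open. Suppose that $w$ solves the heat equation on $O\times(t-1,t]$ and vanishes on $O\cap\dd X$. Then each derivative of $w$ is bounded on $O'\times\{t\}$ by $C\int_{t-1}^t\int_O|w|$.
\item[(H2)] The Dirichlet heat kernel is smooth on $X\times X\times\RR$ away from the set $\{x=y,\ t=0\}$. If two manifolds share an open set $O$, the difference of their Dirichlet heat kernels is smooth on $O\times O\times\RR$.
\end{enumerate}

Let $\Delta^D$ be the Dirichlet Laplacian of $M\setminus\gamma$, and let $K^D=\delta_{ab}K^{(a)}$ be its heat kernel. Since $K^D$ is non-negative and vanishes on $\gamma$, we have $P\ge0$. Differentiating the semigroup identity gives
\begin{equation}\label{eq:J}
J(u,v|s+s')=\int_M P(x,u|s)P(x,v|s')\,dx\ \ge0 .
\end{equation}

Put $p^x_z(u)=\LL[P(x,u|\cdot)](z)$. For a ball $B\Subset M\setminus\gamma$ put $p_B=\int_Bp_1^{x}\,dx$. Applying (H1) to $P(\cdot,u|\cdot)$, we find for $x$ near the center of $B$ and all $u,t$ that
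\[
P(x,u|t)\le P_B(u|t):=C\int_{t-1}^t\int_BP(x',u|s)\,dx'\,ds .
\]
The majorant satisfies
\begin{equation}\label{eq:PB}
P_B(u|t)\le Ce^tp_B(u),\qquad \int_0^\infty e^{-t}P_B(u|t)\,dt\le Cp_B(u).
\end{equation}

\subsection{Dirichlet-to-Neumann operator}

Let
\[
q_z(\phi,\psi)=\int_M(\nabla\phi\cdot\nabla\psi+z\phi\psi).
\]
Let $W$ and $W_0$ be the completions of $C_c^\infty(M)$ and $C_c^\infty(M\setminus\gamma)$ with respect to $q_1$. Then $W_0$ is the kernel of the trace map $W\to L^2_{\rm loc}(\gamma)$.\footnote{If $\phi\ge0$ has zero trace and $\phi_j\in C_c^\infty(M)$ tend to $\phi$, the functions $\min(\phi,\phi_j^+)$ have compact support and zero trace. Hence they lie in $W_0$, and they tend to $\phi$.} Let $\HH$ be the image of this map, with the quotient norm. It contains $C_c^\infty(\gamma)$ as a dense subspace.

For $|\arg z|\le\theta<\pi$ we have
\begin{equation}\label{eq:coercive}
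|q_z(\phi,\bar\phi)|\ge\cos(\theta/2)\,q_{|z|}(\phi,\bar\phi).
\end{equation}
By the Lax--Milgram lemma, each $f\in\HH$ has a unique extension $E_zf\in W$ with $q_z(E_zf,W_0)=0$. If $f$ is the trace of $F\in C_c^\infty(M)$, then
\begin{equation}\label{eq:E}
E_zf=F-(\Delta^D+z)^{-1}(\Delta+z)F,
\end{equation}
which is holomorphic in $z$. The total Dirichlet-to-Neumann operator $\DD_z\colon\HH\to\HH^*$ is defined by
\[
\la\DD_zf,g\ra=q_z(E_zf,\psi)\quad\text{for any $\psi\in W$ with trace $g$.}
\]
We have $\la\DD_1f,f\ra=\|f\|^2_\HH$. For every $z>0$ this form is an equivalent inner product on $\HH$, so $\DD_z$ is invertible.

The same construction on one manifold $X$ with boundary $\gamma$ defines $\DN^X_z$. By Green's formula, $\DN^X_zf=\dd^nE_zf$ for $f\in C_c^\infty(\gamma)$. On such functions $\DD_z=\DN_z^{M_1}+\DN_z^{M_2}$.

Part (b) of the next lemma is the gluing formula for Green's functions of \cite[Section 4.2]{KMW}. Part (c) is closely related to the description of the trace of a diffusion by its Feller measure \cite{FHY,CFY}. We give proofs that apply to non-compact $\gamma$.

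\begin{lemma}\label{lem:green}
Let $z>0$ and $x,y\in M\setminus\gamma$.
\begin{enumerate}[(a)]
\item For $f\in\HH$ we have $E_zf(x)=\int_\gamma p^x_zf$, and the integral converges absolutely. The map $x\mapsto p_z^x\in\HH^*$ is continuous, and $\int_0^\infty\int_\gamma P(x,u|t)\,du\,dt\le1$.
\item $\LL[(K-K^D)(x,y|\cdot)](z)=\la p^x_z,\DD_z^{-1}p^y_z\ra$.
\item For $f,g\in C_c^\infty(\gamma)$ we have $\dd_z\la\DD_zf,g\ra=\int_0^\infty te^{-zt}\la J(t)f,g\ra\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $f$ and $F$ as in \eqref{eq:E}, Green's formula gives
\[
\int_\gamma P(x,u|t)f(u)\,du=-\dd_t\big(e^{-t\Delta^D}F\big)(x)-\big(e^{-t\Delta^D}\Delta F\big)(x).
\]
The Laplace transform of the right side is $E_zf(x)$. By interior elliptic estimates, $f\mapsto E_zf(x)$ is an element of $\HH^*$ that depends continuously on $x$.

The test functions $\sqrt{f^2+\delta^2}-\delta$ increase to $|f|$ as $\delta\downarrow0$ and have $\HH$-norm at most $\|f\|_\HH$. Hence $\int p^x_z|f|\le C\|f\|_\HH$. By density and Fatou's lemma this bound extends to all $f\in\HH$, and then so does the formula.

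Finally, $E_zf$ minimizes $q_z$ among the extensions of $f$. By truncation, $0\le f\le1$ therefore implies $0\le E_zf\le1$. Let $f\uparrow1$ and $z\downarrow0$.

(b) Let $\psi\in C_c^\infty(M\setminus\gamma)$ and $\phi=(\Delta+z)^{-1}\psi-(\Delta^D+z)^{-1}\psi$. Then $q_z(\phi,W_0)=0$, so $\phi=E_zf$ for some $f\in\HH$. Moreover
\[
\la\DD_zf,g\ra=q_z(\phi,E_zg)=\int_M\psi\,E_zg,
\]
that is, $\DD_zf=\int\psi(y)p^y_z\,dy$. This proves (b) almost everywhere. The right side of (b) is continuous by (a). So is the left side: by (H2) and the semigroup property, $K-K^D$ is bounded on compact subsets of $(M\setminus\gamma)^2$, uniformly in $t$.

(c) The definition gives $\la(\DD_z-\DD_{z'})f,g\ra=(z-z')\int_ME_zf\,E_{z'}g$. Thus the derivative is $\int_ME_zf\,E_zg$. Now use (a) and \eqref{eq:J}.
\end{proof}

\subsection{The square root of a Schr\"odinger operator on the interface}\label{ss:root}

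For smooth $V\ge0$ put
\[
L=\Delta^\gamma+V,\qquad A_z=2\sqrt{L+z},\qquad A^0_z=2\sqrt{\Delta^\gamma+z}.
\]
Let $\VV$ be the domain of $L^{1/4}$, with norm $\|f\|_\VV^2=\la A_1f,f\ra$. The space $C_c^\infty(\gamma)$ is dense in $\VV$, and $A_z\colon\VV\to\VV^*$ is invertible for $z>0$. The spectral theorem gives $A_z^{-1}=\LL[Q_V](z)$ and, for $f,g\in\VV$,
\begin{equation}\label{eq:subord}
\la A_zf,g\ra=\frac1{\sqrt\pi}\int_0^\infty\big(\la f,g\ra-e^{-zt}\la e^{-tL}f,g\ra\big)\frac{dt}{t^{3/2}} .
\end{equation}
We have $0\le K_V^\gamma\le K_0^\gamma$. In particular, \eqref{eq:subord} shows that $\|\,|f|\,\|_\VV\le\|f\|_\VV$. The square root is operator monotone (L\"owner--Heinz), so as forms on $\VV$
\begin{equation}\label{eq:heinz}
A_z\ge A_z^0,\qquad A_z\ge2\sqrt V .
\end{equation}
Finally, $\dd_zA^0_z=\LL[(\pi t)^{-1/2}K_0^\gamma](z)$. Together with Lemma \ref{lem:green}(c) this gives
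\begin{equation}\label{eq:deriv}
\dd_z\la(A^0_z-\DD_z)f,g\ra=-\int_0^\infty te^{-zt}\la K'_0(t)f,g\ra\,dt,\qquad f,g\in C_c^\infty(\gamma).
\end{equation}

\section{Comparison with the Dirichlet-to-Neumann operator of a cylinder}\label{sec:DN}

\begin{definition}\label{def:collar}
The boundary $\gamma$ of $X$ has a \emph{uniform collar} if there are $\epsilon,\kappa>0$ such that the normal exponential map embeds $\gamma\times[0,\epsilon]$ as a closed subset of $X$, and the metric $dr^2+h_r$ on this set satisfies
\[
|h_r-h_0|_{h_0}\le\kappa|r| .
\]
The interface in $M_1\cup_\gamma M_2$ has a uniform collar if both sides have one and, with $r\le0$ on $M_2$,
\[
|h_r+h_{-r}-2h_0|_{h_0}\le\kappa r^2 .
\]
\end{definition}

By Taylor's theorem, every compact boundary or interface has a uniform collar. The definition puts no restriction on the intrinsic geometry of $\gamma$.

\begin{thm}\label{thm:DN}
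Fix $\theta<\pi$ and $\delta>0$, and let $|\arg z|\le\theta$, $|z|\ge\delta$. The following bounds hold with $C=C(d,\epsilon,\kappa,\theta,\delta)$.
\begin{enumerate}[(a)]
\item If the boundary $\gamma$ of $X$ has a uniform collar, then
\[
\big\|\DN_z^X-\sqrt{\Delta^\gamma+z}\,\big\|\le C,\qquad \|E_z\|_{L^2(\gamma)\to L^2(X)}\le C.
\]
\item If the interface $\gamma\subset M$ has a uniform collar, then $\|\DD_z-A^0_z\|\le C|z|^{-1/2}$.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app:DN}. Both orders in $z$ are optimal (Example \ref{ex:circle}).

\begin{remark}
Assumption 1 of \cite{MW} asks that $\DN^X_{m^2}-\sqrt{\Delta^\gamma+m^2}$ be bounded, with norm $o(|m|)$ as $\operatorname{Re}m^2\to\infty$. It follows from (a). For bounded domains and real $m$, a uniform bound on the differences of the \emph{eigenvalues} of these two operators is \cite[Theorem 4.2]{GKLP}. On a compact manifold, $\DD_z$ is known to be a pseudodifferential operator with parameter \cite{BFK}, and the first terms of its symbol are computed in \cite{KL}. In that case Theorem \ref{thm:DN} is what the symbol calculus leads one to expect. Our proof uses no tangential derivatives of the metric, which is why it applies to non-compact $\gamma$.
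\end{remark}

\begin{corollary}\label{cor:L2}
Suppose that the interface has a uniform collar. Then $K_0'(t)$ and $|K'_0(t)|$ are kernels of bounded operators on $L^2(\gamma)$, and
\[
\|K'_0(t)\|\le Ce^{2t}t^{-1/2},\qquad \LL[K_0'](z)=A_z^0-\DD_z\quad(z>2).
\]
\end{corollary}

\begin{proof}
Put $Y(t)=\frac1{2\pi i}\int e^{zt}(A^0_z-\DD_z)\,dz$, integrated upwards along the rays $z=2+se^{\pm3\pi i/4}$, $s\ge0$. By Theorem \ref{thm:DN}(b),
\[
\|Y(t)\|\le Ce^{2t}\int_0^\infty e^{-st/\sqrt2}s^{-1/2}\,ds\le Ce^{2t}t^{-1/2}.
\]
Cauchy's formula gives $\LL[Y](z)=A_z^0-\DD_z$ for $z>2$. By \eqref{eq:deriv} and uniqueness of the Laplace transform, $Y(t)=K_0'(t)$ on test functions. Hence the non-negative kernel $J(t)$ defines a bounded operator, and so does $|K'_0|\le J+\pi^{-1/2}t^{-3/2}K_0^\gamma$.
\end{proof}

A local version of this corollary holds for every interface. It is proved in Appendix \ref{app:local}.

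\begin{lemma}\label{lem:local}
Let $\gamma$ be arbitrary.
\begin{enumerate}[(a)]
\item There is a continuous function $H\ge1$ on $\gamma$, depending only on the metric in an arbitrarily small neighborhood of $\gamma$, such that
\[
\int_\gamma|K'_0(u,v|t)|\,dv\le H(u)\max(1,t^{-3/4}),\qquad u\in\gamma,\ t>0 .
\]
\item For $z\ge1$ and $f,g\in C_c^\infty(\gamma)$ we have $\la(A^0_z-\DD_z)f,g\ra=\la\LL[K'_0](z)f,g\ra$.
\end{enumerate}
\end{lemma}

\section{Gluing formulae}\label{sec:gluing}

\subsection{The choice of the potential}

There is a positive continuous function $\omega$ on $\gamma$ such that
\begin{equation}\label{eq:trace}
\int_\gamma\omega f^2\le\tfrac14\|f\|_\HH^2,\qquad f\in\HH .
\end{equation}
Indeed, let $(\chi_j)_{j\ge1}$ be a locally finite partition of unity on $\gamma$ with compact supports. The local trace inequality gives $\int\chi_jf^2\le C_j\|f\|_\HH^2$, and we take $\omega=\sum_j2^{-j-2}\chi_j/C_j$.

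Put $\tau=\min\big(1,(\omega/8H)^4\big)$, and choose a smooth function $\psi$ on $\gamma$ with $0<\psi\le\frac12\omega\tau^{3/2}$. Define
\begin{equation}\label{eq:V0}
V_0=25H^2+\frac{1+|\Delta^\gamma\psi|}{\psi}.
\end{equation}
All these choices use only the metric near $\gamma$. Fix a smooth $V\ge V_0$ and let
\[
\kk(u,v)=\int_0^\infty e^{-t}\,|K'_V(u,v|t)|\,dt .
\]

\begin{lemma}\label{lem:key}
Let $z\ge1$.
\begin{enumerate}[(a)]
\item $\VV$ is a dense subspace of $\HH$, and $\la\DD_zf,f\ra\le\frac32\la A_zf,f\ra$ for $f\in\VV$.
\item For $f,g\in\VV$ we have $\la\kk|f|,|g|\ra\le C\|f\|_\VV\|g\|_\VV$ and
\[
\la(A_z-\DD_z)f,g\ra=\la\LL[K'_V](z)f,g\ra .
\]
\item For $f\in\VV$ we have $\la\kk f,f\ra\le\|f\|_\VV^2-\frac12\|f\|_\HH^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel $\kk_0=\int_0^\infty e^{-t}|K_0'|\,dt$ is symmetric. By Lemma \ref{lem:local}(a),
\[
\int_\gamma\kk_0(u,v)\,dv\le5H(u)\le\sqrt{V(u)} .
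\]
The Cauchy--Schwarz inequality and \eqref{eq:heinz} give
\begin{equation}\label{eq:schur}
\la\kk_0|f|,|g|\ra\le\la\sqrt Vf,f\ra^{1/2}\la\sqrt Vg,g\ra^{1/2}\le\tfrac12\|f\|_\VV\|g\|_\VV .
\end{equation}
By Lemma \ref{lem:local}(b) and \eqref{eq:heinz}, we get $\DD_z\le A_z^0+\frac12A_1\le\frac32A_z$ on $C_c^\infty(\gamma)$. This space is dense in $\VV$ and in $\HH$, and both embed continuously in $L^2_{\rm loc}(\gamma)$. This proves (a).

(b) Write
\begin{equation}\label{eq:split}
K'_V=K'_0+\pi^{-1/2}t^{-3/2}\big(K_0^\gamma-K_V^\gamma\big).
\end{equation}
The second summand is non-negative. By \eqref{eq:subord}, its Laplace transform is the kernel of $A_z-A_z^0$, which is a bounded form on $\VV$. Applying this to $|f|,|g|$ and adding \eqref{eq:schur} gives the bound. By (a) and \eqref{eq:schur}, Lemma \ref{lem:local}(b) extends to $f,g\in\VV$. Adding the two summands gives the identity.

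(c) By \eqref{eq:split} and $J\ge0$, the negative part of $K'_V$ satisfies both
\[
(K_V')_-\le|K_0'|\qquad\text{and}\qquad(K'_V)_-\le t^{-3/2}K_V^\gamma .
\]
By \eqref{eq:V0} we have $(\Delta^\gamma+V+1)\psi\ge1$. The maximum principle on a compact exhaustion of $\gamma$ then gives
\[
\int_0^\infty e^{-t}\int_\gamma K_V^\gamma(u,v|t)\,dv\,dt\le\psi(u).
\]
Let $\nn=\int_0^\infty e^{-t}(K_V')_-\,dt$. Use the first bound on $(K'_V)_-$ for $t\le\tau(u)$ and the second for $t>\tau(u)$. We obtain
\[
\int_\gamma\nn(u,v)\,dv\le4H(u)\tau(u)^{1/4}+\tau(u)^{-3/2}\psi(u)\le\omega(u).
\]
Since $\nn$ is symmetric, \eqref{eq:trace} yields $\la\nn f,f\ra\le\int\omega f^2\le\frac14\|f\|_\HH^2$. Finally $|K_V'|=K_V'+2(K_V')_-$, so by (b)
\[
\la\kk f,f\ra=\|f\|_\VV^2-\|f\|_\HH^2+2\la\nn f,f\ra\le\|f\|_\VV^2-\tfrac12\|f\|_\HH^2.\qedhere
\]
\end{proof}

\begin{remark}
Up to the small kernel $\nn$, the decomposition $\DD_1=A_1-(A_1-\DD_1)$ is a regular splitting in the sense of Varga \cite{Va}: both $A_1^{-1}$ and $A_1-\DD_1$ have non-negative kernels. The convergence theorem for such splittings of matrices is the model for the argument below. The gluing formula for finite graphs in \cite[Appendix F]{MW} comes from a splitting of this kind. An artificial position-dependent mass also appears in \cite{GMW}. There it decays at infinity and is used to construct a parametrix on asymptotically conic domains.
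\end{remark}

\subsection{An arbitrary interface}\label{ss:general}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
\emph{Step 1: operators and kernels.} Let $z\ge1$. Call a measurable function $p$ on $\gamma$ \emph{admissible} if $\int|pf|\le C\|f\|_\VV$ for all $f\in\VV$. The functions $p^x_z$ and $p_B$ lie in $\HH^*$ and are admissible, by Lemmas \ref{lem:green}(a) and \ref{lem:key}(a).

If $p$ is admissible, then $A_z^{-1}p\in\VV$ is given almost everywhere by the absolutely convergent integral of $p$ against $\LL[Q_V](z)$. To see this, pair with $g\in L^2(\gamma)$ and use Fubini's theorem, which applies because $A_z^{-1}|g|\in\VV$. If $f\in\VV$, then $\kk|f|$ and $(A_z-\DD_z)f=\LL[K'_V](z)f$ are admissible by Lemma \ref{lem:key}(b). Hence all products of operators below are given by iterated integrals of their kernels.

\emph{Step 2: an energy bound.} Let $p,p'\ge0$ be admissible functions that lie in $\HH^*$. The functions
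\[
f_N=\sum_{k=0}^NA_1^{-1}(\kk A_1^{-1})^kp\ \in\VV
\]
are non-negative, increase with $N$, and satisfy $A_1f_N=p+\kk f_{N-1}$. Pairing with $f_N$ and using Lemma \ref{lem:key}(c), we get
\[
\|f_N\|_\VV^2\le\la p,f_N\ra+\la\kk f_N,f_N\ra\le\|p\|_{\HH^*}\|f_N\|_\HH+\|f_N\|_\VV^2-\tfrac12\|f_N\|_\HH^2 .
\]
Thus $\|f_N\|_\HH\le2\|p\|_{\HH^*}$ for all $N$, and therefore
\begin{equation}\label{eq:abs}
\sum_{k\ge0}\big\la p',A_1^{-1}(\kk A_1^{-1})^kp\big\ra\le2\,\|p\|_{\HH^*}\|p'\|_{\HH^*}.
\end{equation}

\emph{Step 3: absolute convergence.} Write $T_k(x,y|t)$ as an integral over the points $u_0,\dots,u_{2k+1}\in\gamma$ and the times $t_1,\dots,t_{2k+2}\in(0,\infty)$. Its first factor is $P(x,u_0|t-\sum t_i)$, which vanishes when $\sum t_i\ge t$. Let $x,y$ be near the centers of balls $B,B'\Subset M\setminus\gamma$, and let $t\le t_*$. By \eqref{eq:PB}, the absolute value of the integrand is at most
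\begin{multline*}
Ce^{t_*}e^{-\sum t_i}\,p_B(u_0)\,Q_V(u_0,u_1|t_1)\,|K_V'(u_1,u_2|t_2)|\cdots\\
\cdots Q_V(u_{2k},u_{2k+1}|t_{2k+1})\,P_{B'}(u_{2k+1}|t_{2k+2}).
\end{multline*}
This majorant does not depend on $(x,y,t)$. By \eqref{eq:PB} again, its integral is at most
\[
Ce^{t_*}\big\la p_B,A_1^{-1}(\kk A_1^{-1})^kp_{B'}\big\ra,
\]
with $C$ independent of $k$. These numbers are summable by \eqref{eq:abs}. This proves absolute and locally uniform convergence. It also shows that $\sum_kT_k$ is $O(e^t)$ and, by dominated convergence, continuous.

\emph{Step 4: the value of the sum.} Fix $z>1$ and give $\HH$ the inner product $\la\DD_zf,g\ra$. Using the inclusions $\VV\subset\HH$ and $\HH^*\subset\VV^*$, regard $S=A_z^{-1}\DD_z$ as an operator on $\HH$. We have
\[
\la\DD_zSf,g\ra=\la A_z^{-1}\DD_zf,\DD_zg\ra,
\]
so $S$ is symmetric and non-negative. It is injective because $\VV$ is dense in $\HH$. By Lemma \ref{lem:key}(a),
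\[
\la\DD_zSf,Sf\ra\le\tfrac32\la A_zSf,Sf\ra=\tfrac32\la\DD_zf,Sf\ra,
\]
so its norm is at most $\frac32$. Hence $1-S$ is self-adjoint with spectrum in $[-\frac12,1]$, and $1$ is not an eigenvalue. By the spectral theorem, $(1-S)^N\to0$ strongly. For $p\in\HH^*$ it follows that
\begin{equation}\label{eq:neumann}
\sum_{k<N}A_z^{-1}\big((A_z-\DD_z)A_z^{-1}\big)^kp=\big(1-(1-S)^N\big)\DD_z^{-1}p\longrightarrow\DD_z^{-1}p\quad\text{in }\HH .
\end{equation}
By Steps 1 and 3, we may take the Laplace transform of $\sum_kT_k$ term by term and factor by factor. By \eqref{eq:neumann}, the result is $\la p_z^x,\DD_z^{-1}p_z^y\ra$. By Lemma \ref{lem:green}(b), this is also the Laplace transform of $K-K^D$. Both functions are continuous in $t$, so they are equal.
\end{proof}

As a consequence, \cite[Theorem 1.1(i)]{MW} holds without compactness.

\begin{corollary}\label{cor:first}
For any $\gamma$ and $z>1$, the kernel of $\DD_z^{-1}$ is $\LL[K|_{\gamma\times\gamma}](z)$. Moreover $K=K^D+P*K|_{\gamma\times\gamma}*P$ on $(M\setminus\gamma)^2$.
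\end{corollary}

\begin{proof}
Let $g\in C_c^\infty(\gamma)$ and $\phi=E_z\DD_z^{-1}g$. Then $q_z(\phi,\phi')=\int_\gamma g\phi'$ for all $\phi'\in W$. Taking $\phi'\in(\Delta+z)^{-1}C_c^\infty(M)$ shows that $\phi$ is the single layer potential $\int_\gamma\LL[K(\cdot,v|\cdot)](z)\,g(v)\,dv$. This function is continuous, so its trace is its restriction to $\gamma$. The first claim follows.

Now apply \eqref{eq:abs} and \eqref{eq:neumann} to test functions. They show that the series $\sum_kQ_V*(K_V'*Q_V)^{*k}$ converges absolutely almost everywhere and has the same Laplace transform as $K|_{\gamma\times\gamma}$. The two therefore agree almost everywhere. Insert this in \eqref{eq:main} and use Fubini's theorem.
\end{proof}

\subsection{Compact interfaces and uniform collars}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\gamma$ have a uniform collar and let $V=0$. By Theorem \ref{thm:DN}(a), $|\la p_B,f\ra|=|\int_BE_1f|\le C\|f\|$ for test functions $f$. Thus $p_B\in L^2(\gamma)$. By \eqref{eq:PB}, the map $t\mapsto P(x,\cdot|t)\in L^2(\gamma)$ is continuous and has norm at most $C_xe^t$. Also $\|Q_0(t)\|\le(4\pi t)^{-1/2}$.

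By Corollary \ref{cor:L2}, the integrals over $\gamma$ in $T_k$ converge absolutely for fixed times, and
\begin{align*}
|T_k(x,y|t)|&\le C_xC_ye^{2t}C^k\int_{t_0+\dots+t_{2k+2}=t}\ \prod_{i=1}^{2k+1}t_i^{-1/2}\ dt_0\cdots dt_{2k+1}\\
&=C_xC_ye^{2t}C^k\,\frac{\pi^{k+1/2}\,t^{k+3/2}}{\Gamma(k+5/2)} .
\end{align*}
This proves \eqref{eq:rate}. In particular $\sum_kT_k$ is continuous in $t$ and exponentially bounded. For large $z$, its Laplace transform is $\la p_z^x,f\ra$, where
\[
f=(A_z^0)^{-1}\sum_{k\ge0}\big((A^0_z-\DD_z)(A_z^0)^{-1}\big)^kp_z^y .
\]
The series converges in $L^2(\gamma)$, since its ratio has norm at most $C/z$ by Theorem \ref{thm:DN}(b). The same theorem shows that $\VV=\HH$. Hence $f\in\HH$ and $\DD_zf=p_z^y$. Now \eqref{eq:main} follows from Lemma \ref{lem:green}(b).

If $\gamma$ is compact, then $H$ is bounded. By Lemma \ref{lem:local}(a) and Schur's test, the operator with kernel $|K_0'(t)|$ has norm at most $Ce^tt^{-3/4}$. The computation above then applies to $|K_0'|$, with $t^{3k/4+3/2}/\Gamma(3k/4+5/2)$ in place of $t^{k+3/2}/\Gamma(k+5/2)$. This gives absolute convergence.
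\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[The sign]\label{ex:sign}
Let $M=(-\infty,1)$, $\gamma=\{0\}$, $V=0$ and $x,y<0$. The heat kernel of $(0,1)$ is smaller than that of $(0,\infty)$, so $K_0'\le0$. Hence $(-1)^kT_k\ge0$ for all $k$. But $K^D+T_0$ is already the heat kernel of $\RR$, which is strictly larger than $K$. So \eqref{eq:main} would be false with an extra factor $(-1)^k$. The reason is that the Laplace transform of $K'_0$ is $A_z^0-\DD_z$, and not $\DD_z-A_z^0$.
\end{example}

\begin{example}[A circle]\label{ex:circle}
Cut $\RR^2$ along the unit circle and let $X$ be the disk. In terms of the modified Bessel functions $\mathrm I_0$ and $\mathrm K_0$, as $m\to\infty$,
\begin{align*}
\DN^X_{m^2}1&=\frac{m\,\mathrm I_0'(m)}{\mathrm I_0(m)}=m-\frac12+O(m^{-1}),\\
\DD_{m^2}1&=\frac1{\mathrm I_0(m)\mathrm K_0(m)}=2m-\frac1{4m}+O(m^{-3}).
\end{align*}
So neither comparison in Theorem \ref{thm:DN} holds with a better power of $z$.
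\end{example}

\begin{example}[A cusp]\label{ex:cusp}
The planar domain $X=\{(x,y):y^2\le xe^{-x}\}$ is complete and has smooth connected boundary $\gamma$. Take $0\neq\varphi\in C_c^\infty(0,1)$ and define $f_j(x,y)=\operatorname{sgn}(y)\varphi(x-j)$ on $\gamma$ for $j\ge1$. The $f_j$ are bounded in $H^1(\gamma)$. Hence $\|f_j\|$ and $\la\sqrt{\Delta^\gamma+m^2}f_j,f_j\ra$ are bounded for each $m>0$. On the other hand, the Cauchy--Schwarz inequality on vertical segments gives
\[
\la\DN^X_{m^2}f_j,f_j\ra\ge\int_X(\dd_yE_{m^2}f_j)^2\ge\int\frac{2\varphi(x-j)^2}{\sqrt{xe^{-x}}}\,dx\longrightarrow\infty .
\]
Thus $\DN^X_{m^2}-\sqrt{\Delta^\gamma+m^2}$ is unbounded for every $m>0$. This disproves \cite[Conjecture 3.5]{MW}.
\end{example}

\begin{example}[Divergence: proof of Theorem \ref{thm:main}(iii)]
Let $M=\RR$ and $\gamma=\{0=s_0<s_1<\cdots\}$, with gaps $\ell_j=s_{j+1}-s_j$ to be chosen. Assign the complementary intervals alternately to $M_1$ and $M_2$. Take $V=0$, so that $A^0_z=2m$. The matrix $R=1-\DD_z/2m$ is symmetric and tridiagonal, with
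\[
R_{jj}=1-\tfrac12(\coth m\ell_{j-1}+\coth m\ell_j),\qquad R_{j,j+1}=\frac1{2\sinh m\ell_j},
\]
where $\ell_{-1}=\infty$. For $x,y<0$ all sums over $\gamma$ in $T_k$ are finite, and by Lemma \ref{lem:local}
\[
\LL[T_k(x,y|\cdot)](m^2)=\frac{e^{-m(|x|+|y|)}}{2m}\,(R^k)_{00}.
\]

Expand $(R^{2j+1})_{00}$ as a sum over closed walks. It depends only on $\ell_0,\dots,\ell_j$. The gap $\ell_j$ enters through a single walk, which goes straight to $j$, stays there for one step, and returns. Therefore $T_{2j+1}=U_j-Z_j$. Here $U_j$ is a continuous function of $(x,y,t)$ that depends only on $\ell_0,\dots,\ell_{j-1}$, and
\[
\LL[Z_j](m^2)=\frac{e^{-m(|x|+|y|)}}{4m}\,\coth(m\ell_j)\prod_{i<j}(2\sinh m\ell_i)^{-2}.
\]
Both $\coth m\ell$ and $1/\sinh m\ell$ are power series in $e^{-m\ell}$ with non-negative coefficients. Also, $e^{-ms}/2m$ is the Laplace transform of $(4\pi t)^{-1/2}e^{-s^2/4t}$. Keeping only the leading term of the product over $i$, we get
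\[
Z_j\ge\frac1{\sqrt{4\pi t}}\sum_{\nu\ge1}\exp\Big(-\frac{(|x|+|y|+2s_j+2\nu\ell_j)^2}{4t}\Big).
\]
The right side tends to infinity as $\ell_j\to0$, locally uniformly in $(x,y,t)$.

Now put $\ell_0=1$ and $\ell_j=1$ for odd $j$, so that $\gamma$ is closed and discrete. For even $j\ge2$, choose $\ell_j$ inductively so small that $T_{2j+1}\le-j$ whenever $|x|,|y|,t\in[1/j,j]$. Then the terms of the series are unbounded for all $x,y<0$ and $t>0$. Taking the product with $\RR^d$ multiplies each $T_k$ by the heat kernel of $\RR^d$. This gives the example in every dimension.
\end{example}

\appendix

\section{Proof of Theorem \ref{thm:DN}}\label{app:DN}

We write the difference of two Dirichlet-to-Neumann operators as a bulk integral, as in Alessandrini's identity \cite{Al}. Shrink $\epsilon$ so that $\kappa\epsilon\le\frac12$. The metric on the collar is then uniformly equivalent to the product metric.

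Let $f,g\in C_c^\infty(\gamma)$ and $\Lambda=\sqrt{\Delta^\gamma+z}$. On the product $\gamma\times[0,\infty)$ put $F=e^{-r\Lambda}f$ and $G=e^{-r\Lambda}g$. Write $D\phi=(\dd_r\phi,\nabla^\gamma\phi,\sqrt z\,\phi)$, and let $q^0_z(\phi,\psi)=\int D\phi\cdot D\psi$ be the form of the product metric. Then $q_z^0(F,G)=\la\Lambda f,g\ra$, and $q^0_z(F,\phi)=0$ for $\phi\in C_c^\infty(\gamma\times(0,\infty))$.

For $\lambda\ge0$ we have $\operatorname{Re}\sqrt{\lambda+z}\ge c\sqrt{\lambda+|z|}$ with $c=c(\theta)>0$. The spectral theorem gives, for $j=1,2$,
\begin{equation}\label{eq:weighted}
\begin{aligned}
\int_0^\infty\!\!\int_\gamma r^j|DF|^2&\le\|f\|^2\sup_{\lambda\ge0}\int_0^\infty2r^j(\lambda+|z|)\,e^{-2cr\sqrt{\lambda+|z|}}\,dr\\
&\le C|z|^{(1-j)/2}\|f\|^2 .
\end{aligned}
\end{equation}
On the collar, the integrand of $q_z(\phi,\psi)$ with respect to the product measure is $(1+\Sigma_r)D\phi\cdot D\psi$, where
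\[
1+\Sigma_r=\sqrt{\det(h_0^{-1}h_r)}\ \operatorname{diag}\big(1,\,h_r^{-1}h_0,\,1\big).
\]
Thus $\Sigma_r$ is a smooth function of $h_r-h_0$ that vanishes at $0$. In particular $|\Sigma_r|\le C|r|$.

Let $\chi(r)$ be a cutoff equal to $1$ for $r\le\epsilon/3$ and to $0$ for $r\ge2\epsilon/3$. Then $\chi F$ and $\chi G$ are extensions of $f$ and $g$ that lie in the space $W$ of $X$. Let $\phi\in C_c^\infty(X\setminus\gamma)$. Since the collar is closed, $\chi\phi$ has compact support in it. Hence
\[
q_z(\chi F,\phi)=q_z(\chi F,\phi)-q_z^0(F,\chi\phi).
\]
The integrand on the right is supported in the collar and is at most $Cr|DF||D\phi|$ in absolute value. For $r\le\epsilon/3$ this follows from $|\Sigma_r|\le Cr$. For $r\ge\epsilon/3$ it holds for each of the two terms, because $|z|\ge\delta$. By \eqref{eq:weighted} and density,
\begin{equation}\label{eq:residual}
|q_z(\chi F,\phi)|\le C|z|^{-1/4}\|f\|\;q_{|z|}(\phi,\bar\phi)^{1/2},\qquad\phi\in W_0 .
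\end{equation}

The error $e=E_zf-\chi F$ lies in $W_0$ and satisfies $q_z(e,\bar e)=-q_z(\chi F,\bar e)$. By \eqref{eq:coercive} and \eqref{eq:residual},
\[
q_{|z|}(e,\bar e)^{1/2}\le C|z|^{-1/4}\|f\| .
\]
In particular $\|E_zf\|\le\|\chi F\|+\|e\|\le C\|f\|$. Applying \eqref{eq:residual} to $G$ gives $|q_z(e,\chi G)|\le C|z|^{-1/2}\|f\|\|g\|$. Now
\[
\la(\DN^X_z-\Lambda)f,g\ra=q_z(\chi F,\chi G)-q_z^0(F,G)+q_z(e,\chi G).
\]
The region $r\ge\epsilon/3$ contributes at most $C\int r^2|DF||DG|$ to the first two terms. So by \eqref{eq:weighted},
\begin{equation}\label{eq:firstorder}
\la(\DN^X_z-\Lambda)f,g\ra=\int_0^{\epsilon/3}\!\!\int_\gamma\Sigma_rDF\cdot DG+O\big(|z|^{-1/2}\|f\|\|g\|\big).
\end{equation}
Part (a) follows from $|\Sigma_r|\le Cr$ and \eqref{eq:weighted} with $j=1$.

For (b), add the identities \eqref{eq:firstorder} for $M_1$ and $M_2$. The functions $F$ and $G$ are the same on both sides, so the integrand becomes $(\Sigma_r+\Sigma_{-r})DF\cdot DG$. By Taylor's theorem,
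\[
|\Sigma_r+\Sigma_{-r}|\le C\big(|h_r+h_{-r}-2h_0|+|h_r-h_0|^2+|h_{-r}-h_0|^2\big)\le Cr^2 .
\]
Now use \eqref{eq:weighted} with $j=2$. \qed

\section{Proof of Lemma \ref{lem:local}}\label{app:local}

\subsection{Part (a) on a closed manifold}

Let $M$ be closed. For $t\ge1$ the kernel $K_0'$ is bounded, by the semigroup property. Let $t\le1$.

The Gaussian upper bound on a closed manifold \cite{Gr} gives
\[
K^{(a)}(x,y|t)\le K(x,y|t)\le Ct^{-(d+1)/2}e^{-\dist(x,y)^2/Ct},
\]
and there is a corresponding bound for $K_0^\gamma$. Apply (H1) in each variable, after rescaling to parabolic cylinders of radius $\sqrt t/2$. The constants are uniform because the rescaled metrics are bounded in $C^\infty$. We get
\begin{equation}\label{eq:gauss}
|K_0'(u,v|t)|\le Ct^{-(d+3)/2}e^{-\dist(u,v)^2/Ct},
\end{equation}
where the distance is measured in $M$.

Near the diagonal we need the cancellation contained in Corollary \ref{cor:L2}. By the spectral theorem and elliptic regularity, $e^{-t\Delta^D/2}$ maps $L^2(M_a)$ to $H^{j+2}(M_a)$ with norm at most $C_jt^{-1-j/2}$. By the trace theorem, the same bound holds for
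\[
\Pi_a=\dd^ne^{-t\Delta^D/2}\colon L^2(M_a)\to H^j(\gamma).
\]
By \eqref{eq:J}, $J(t)=\sum_a\Pi_a\Pi_a^*$. Since also $\|e^{-t\Delta^\gamma}\|_{L^2\to H^j}\le C_jt^{-j/2}$, we obtain
\[
\|K_0'(t)\|_{L^2\to H^j}\le C_jt^{-2-j/2}.
\]
Corollary \ref{cor:L2} gives $\|K_0'(t)\|\le Ct^{-1/2}$. Combine these two bounds by the Gagliardo--Nirenberg inequality $\|\phi\|_\infty\le C\|\phi\|^{1-d/2j}\|\phi\|_{H^j}^{d/2j}$, valid for $j>d/2$. This gives
\[
\sup_u\|K_0'(u,\cdot|t)\|=\|K_0'(t)\|_{L^2\to L^\infty}\le C_j\,t^{-\frac12-\frac d4-\frac{3d}{4j}} .
\]

Fix a small $\eta>0$. Use the Cauchy--Schwarz inequality on the set of $v$ with $\dist(u,v)\le t^{1/2-\eta}$, and use \eqref{eq:gauss} on its complement. Then
\[
\int_\gamma|K_0'(u,v|t)|\,dv\le C\,t^{-\frac12-\frac{3d}{4j}-\frac{\eta d}2}+C .
\]
This is at most $Ct^{-3/4}$ when $j$ is large and $\eta$ is small.

\subsection{Part (a) in general}

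Fix $u_0\in\gamma$ and a small coordinate ball $O\subset M$ around it in which $\gamma$ is a hyperplane. Choose a metric on the sphere $\widetilde M=S^{d+1}$, cut along its equator, so that $O$ with its two halves is identified isometrically with an open subset of $\widetilde M$. We mark the kernels of $\widetilde M$ with a tilde. Let $O'\Subset O$ be a smaller neighborhood of $u_0$, and let $u\in O'\cap\gamma$.

For $v\in\gamma$ put
\[
w_v(x,t)=P(x,v|t)-1_O(v)\widetilde P(x,v|t).
\]
By (H2), this is a smooth solution of the heat equation on $(O\cap M_a)\times\RR$ that vanishes on $\gamma$. Apply (H1) to $\dd^nw_v$ and integrate over $v$. By the last assertion of Lemma \ref{lem:green}(a), for all $t>0$,
\[
\int_\gamma\big|J(u,v|t)-1_O(v)\widetilde J(u,v|t)\big|\,dv\le C\int_\gamma\int_{t-1}^t\int_O|w_v|\le2C\operatorname{vol}(O).
\]

Similarly, $w'_v(u,t)=K_0^\gamma(u,v|t)-1_O(v)\widetilde K_0^\gamma(u,v|t)$ is a smooth solution of the heat equation on $(O\cap\gamma)\times\RR$, and $\int_\gamma|w_v'|\,dv\le2$. By (H1), $\int_\gamma|\dd_t^2w'_v(u,t)|\,dv\le C$. Since $w_v'$ vanishes for $t\le0$, it follows that
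\[
\int_\gamma|w_v'(u,t)|\,dv\le C\min(1,t^2)\le Ct^{3/2}.
\]

Together these bounds give $\int_\gamma|K_0'-1_O\widetilde K_0'|\,dv\le C$. The closed case now proves (a) near $u_0$, with a constant that depends only on the metric near $\overline O$. A partition of unity gives the function $H$.

\subsection{Part (b)}

By \eqref{eq:deriv}, the two sides have the same derivative in $z$. By (a), the right side tends to $0$ as $z\to\infty$. By polarization, it remains to show that $\la(A^0_z-\DD_z)f,f\ra\to0$ as $z=m^2\to\infty$, for fixed $f\in C_c^\infty(\gamma)$.

Since $0\le\sqrt{\lambda+m^2}-m\le\lambda/2m$, we have $\la A_z^0f,f\ra=2m\|f\|^2+O(m^{-1})$.

In normal coordinates near the support of $f$, put $\phi=\chi(|r|)e^{-m|r|}f(u)$, where the cutoff $\chi$ equals $1$ near $0$. The volume density $\rho_r$ relative to the product measure satisfies $\rho_r+\rho_{-r}=2+O(r^2)$. Therefore
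\[
q_z(\phi,\phi)=2m\|f\|^2+O(m^{-1}).
\]
Off $\gamma$ we have $(\Delta+m^2)\phi=O(me^{-m|r|})$, and this function has $L^2$ norm $O(m^{1/2})$. So $e=\phi-E_zf\in W_0$ satisfies
\[
q_z(e,e)=q_z(\phi,e)\le Cm^{1/2}\|e\|\le Cm^{-1/2}q_z(e,e)^{1/2}.
\]
Hence $q_z(e,e)=O(m^{-1})$, and
\[
\la\DD_zf,f\ra=q_z(\phi,\phi)-q_z(e,e)=2m\|f\|^2+O(m^{-1}).
\]
This completes the proof. \qed

\end{document}
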